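\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\fa{\mathfrak{a}}
\def\one{\mathbf{1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Bernstein-Sato roots by rounding]
{Bernstein-Sato roots of monomial ideals: a proof by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Budur, Musta\c{t}\u{a} and Saito:
the invariants $\nu^J_{\fa}(q)$ of monomial ideals are eventually linear
in $q$ on congruence classes, and every root of the Bernstein-Sato
polynomial of $\fa$ occurs as a constant term. The proof uses only
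linear algebra and the Nullstellensatz.
\end{abstract}

\maketitle

\section{Introduction}

The Bernstein-Sato polynomial $b_{\fa}$ of an ideal $\fa$ is defined by a
functional equation in characteristic zero \cite{BMS1}. Musta\c{t}\u{a},
Takagi and Watanabe proposed in \cite{MTW} to find its roots by comparing
the powers of $\fa$ with Frobenius powers in characteristic $p$. Budur,
Musta\c{t}\u{a} and Saito showed in \cite{BMS2} that for monomial ideals
this method works and misses no root. The purpose of this note is to give
a simpler proof of their result.

We first fix the setting. Throughout, $\fa$ is a proper nonzero monomial
ideal in $\ZZ[X]=\ZZ[X_1,\ldots,X_n]$ (for the unit ideal one has
$b_{\fa}=1$). The letter $J$ denotes a proper monomial ideal whose radical
contains $\fa$. For an integer $q\geq 1$, put
$$J^{[q]}:=(X^{qw}\mid X^w\in J),\qquad
\nu^J_{\fa}(q):=\max\{\ell\geq 0\mid \fa^{\ell}\not\subseteq J^{[q]}\}.$$
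The maximum exists because $J$ and $J^{[q]}$ have the same radical. When
$q$ is a power of a prime $p$, this is the invariant of \cite{MTW} for the
reductions of $\fa$ and $J$ mod $p$.

The main result of \cite{BMS2} has two parts, Theorems~4.1 and 4.9 of that
paper. The first says that there is an integer $N$, depending only on
$\fa$, such that $\nu^J_{\fa}(q)=\alpha q+\gamma_j$ for all large
$q\equiv j$ (mod $N$); see Theorem~\ref{linear}. The second says that every
root of $b_{\fa}$ is the constant term $\gamma_1$ for some $J$; see
Theorem~\ref{roots}. We prove both in full. The argument also shows that
$J$ can be taken from an explicit finite list, and it gives the existence
of $b_{\fa}$ and the rationality of its roots at no extra cost.

As in \cite{BMS2}, one can then describe the roots mod $\ZZ$. Let $P_{\fa}$
be the Newton polyhedron, that is, the convex hull of the exponents of the
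monomials in $\fa$. A facet $Q$ of $P_{\fa}$ that lies in no coordinate
hyperplane spans an affine hyperplane $\{L_Q=1\}$, with $L_Q$ a rational
linear form. Let $m_Q$ be the least common denominator of the coefficients
of $L_Q$.

\begin{corollary}[{\cite[Corollary~1.1]{BMS2}}]\label{modZ}
The classes in $\QQ/\ZZ$ of the roots of $b_{\fa}$ form the union of the
subgroups $\frac{1}{m_Q}\ZZ/\ZZ$, over the facets $Q$ of $P_{\fa}$ that lie
in no coordinate hyperplane.
\end{corollary}

The original proof of the first part decomposes $J$ into irreducible
ideals, reduces to ideals containing a power of each variable, and analyzes
an integer program on translates of the cones over the faces of $P_{\fa}$.
We show instead, directly for any $J$, that $\nu^J_{\fa}(q)-\alpha q$ is
bounded and eventually nondecreasing on each congruence class.

The original proof of the second part uses the grading of the Weyl algebra
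to compute an ideal in several variables, describes the irreducible
components of its zero set, and characterizes the root attached to each
component as the value of an auxiliary maximization problem. We replace
these steps by one observation. Once slack variables are added, the zeros
of the obvious functional equations and the optimal solutions of the
integer program are defined by \emph{the same condition}, and this
condition involves only the coordinates that lie in $\NN$. Hence a zero
becomes an optimal solution when its other coordinates are rounded up to
nonnegative integers.

Several ingredients come from earlier work. The superadditivity of the
order function, the choice of $N$ by Cramer's rule, and the idea of moving
from a zero along a ray all appear in \cite{BMS2}. The polynomials $g_c$ of
\S 3 are from \cite{BMS1}. Their vanishing at a point is also the starting
point of \cite{BMS3}, where a different description of the roots is proved
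by induction on $n$, using semigroups attached to the faces of $P_{\fa}$.
Eventual periodicity in integer programming goes back to Gomory \cite{Go}.
The link between optimal solutions and zeros of products of falling
factorials is familiar from the work of M.~Saito, Sturmfels and Takayama on
hypergeometric systems \cite{SST1,SST2}, which suggested our point of view.
For an application of the two theorems in characteristic $p$, see
\cite{QG}.

\medskip

In \S 2 we recall the functional equation and check that constant terms are
roots. This converse is needed only for the corollaries. In \S 3 we
introduce optimal vectors. The two theorems are proved in \S 4,
independently of each other, and \S 5 contains two examples.

\section{The functional equation and reduction mod $q$}

Let $f_j=X^{a_j}$, for $1\leq j\leq r$, be generators of $\fa$, and let $A$
be the $n\times r$ matrix with columns $a_j$. These columns are nonzero
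vectors in $\NN^n$, where $\NN=\ZZ_{\geq 0}$. For $s=(s_1,\ldots,s_r)$ we
write $|s|=s_1+\cdots+s_r$ and $f^s=\prod_jf_j^{s_j}=X^{As}$. Consider the
formal identities
\begin{equation}\label{feq}
F(s)f^s=\sum_cP_c\cdot\prod_{j,\,c_j<0}\binom{s_j}{-c_j}\,f^{s+c},
\end{equation}
where $c$ runs over finitely many vectors in $\ZZ^r$ with $|c|=1$, and
$P_c\in\CC[X,\partial_X,s]$. The polynomials $F\in\CC[s]$ that admit such an
identity form an ideal $I_{\fa}$. By definition \cite{BMS1}, $b_{\fa}$ is
the monic generator of the ideal
$$\{b\in\CC[t]\mid b(|s|)\in I_{\fa}\}.$$
We will see in \S 4 that this ideal is nonzero.

The next proposition uses the argument of
\cite[Proposition~3.11 and Remark~3.13]{MTW}. We work modulo an arbitrary
integer $q$, so Dirichlet's theorem on primes is not needed.

\begin{proposition}\label{converse}
Let $\alpha,\lambda\in\QQ$ be such that $\nu^J_{\fa}(q)=\alpha q+\lambda$
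for infinitely many $q$. If $b(|s|)\in I_{\fa}$, then $b(\lambda)=0$.
\end{proposition}

\begin{proof}
Take an identity (\ref{feq}) with $F=b(|s|)$. Applying a $\QQ$-linear map
$\pi\colon\CC\to\QQ$ to the coefficients of $b$ and of the $P_c$ preserves
the identity and replaces $b(\lambda)$ by $\pi(b(\lambda))$. Since such maps
separate the points of $\CC$, we may assume that all these coefficients are
rational, and then that they are integers.

Given $q$, choose $\beta\in\NN^r$ with $|\beta|=\nu^J_{\fa}(q)$ and
$f^{\beta}\notin J^{[q]}$, and put $s=\beta$ in (\ref{feq}). If
$\beta+c\notin\NN^r$, then one of the binomial coefficients in the term
indexed by $c$ is zero. Otherwise
$f^{\beta+c}\in\fa^{|\beta|+1}\subseteq J^{[q]}$. The ideal
$J^{[q]}+q\ZZ[X]$ is stable under the $\partial_{X_i}$, so it contains
$b(|\beta|)f^{\beta}$. Hence $q$ divides $b(\nu^J_{\fa}(q))$.

Now let $d\geq 1$ be an integer such that $d\cdot b(\alpha t+\lambda)$ lies
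in $\ZZ[t]$. The constant term $d\cdot b(\lambda)$ is divisible by
infinitely many $q$, so it is zero.
\end{proof}

\section{Monomial ideals and optimal vectors}

Let $B=(A\mid I_n)$ be the matrix whose columns are the exponents of
$f_1,\ldots,f_r,X_1,\ldots,X_n$. For $x\in\CC^{r+n}$ we keep the notation
$|x|=x_1+\cdots+x_r$; the last $n$ coordinates are slack variables and are
not counted. For $w\in\NN^n$ and $\ell\in\NN$ we have
\begin{equation}\label{member}
X^w\in\fa^{\ell}\iff w=Bx\ \text{ for some }x\in\NN^{r+n}
\text{ with }|x|=\ell.
\end{equation}
Let $\tau(w)$ be the largest $\ell$ such that $X^w\in\fa^{\ell}$. Clearly
$\tau(w+w')\geq\tau(w)+\tau(w')$. In particular, $\tau$ is nondecreasing in
each coordinate.

We call a vector $x\in\CC^{r+n}$ \emph{optimal} if for every
$v\in\ZZ^{r+n}$ with $Bv=0$ and $|v|=1$, there is an index $k$ such that
\begin{equation}\label{block}
x_k\in\NN\quad\text{and}\quad x_k+v_k<0.
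\end{equation}

\begin{lemma}\label{optimal}
Let $x$ be an optimal vector.
\begin{enumerate}
\item[(i)] If $x'_k=x_k$ for all $k$ such that $x_k\in\NN$, then $x'$ is
optimal.
\item[(ii)] If $x\in\NN^{r+n}$, then $\tau(Bx)=|x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is immediate from the definition. In (ii), we have
$\tau(Bx)\geq|x|$ by (\ref{member}). If $X^{Bx}$ were in $\fa^{|x|+1}$, then
(\ref{member}) would give $x'\in\NN^{r+n}$ with $Bx'=Bx$ and $|x'|=|x|+1$.
For $v=x'-x$, no index would satisfy (\ref{block}).
\end{proof}

The functional equation leads to the same condition. We write
$\one=(1,\ldots,1)\in\ZZ^n$.

\begin{proposition}\label{zeros}
If $z\in\CC^r$ is a zero of $I_{\fa}$, then $x=(z,-\one-Az)$ is an optimal
vector with $Bx=-\one$ and $|x|=|z|$.
\end{proposition}

\begin{proof}
Only the optimality needs proof. A vector $v\in\ZZ^{r+n}$ with $Bv=0$ and
$|v|=1$ has the form $v=(c,-d)$, where $|c|=1$ and $d=Ac$. Since
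$f^{s+c}=X^{As+d}$, we have
$$\prod_{d_i<0}X_i^{-d_i}\prod_{d_i>0}\partial_{X_i}^{d_i}\cdot f^{s+c}
=\prod_{d_i>0}\big((As)_i+1\big)\cdots\big((As)_i+d_i\big)\cdot f^s.$$
Multiply this by $\prod_{c_j<0}\binom{s_j}{-c_j}$ and write
$s_{r+i}:=-1-(As)_i$. We obtain an identity (\ref{feq}) in which $F$ is a
nonzero constant multiple of
$$g_c:=\prod_{1\leq k\leq r+n,\ v_k<0}s_k(s_k-1)\cdots(s_k+v_k+1).$$
Therefore $g_c(z)=0$, which says that some $k$ satisfies (\ref{block}).
\end{proof}

\section{Constant terms and roots of the Bernstein-Sato polynomial}

Let $N$ be the least common multiple of the absolute values of the nonzero
$n\times n$ minors of $B$. It does not depend on $J$.

\begin{theorem}[{\cite[Theorem~4.1]{BMS2}}]\label{linear}
For every proper monomial ideal $J$ whose radical contains $\fa$, there are
rational numbers $\alpha>0$ and $\gamma_j$, for $j\in\ZZ/N\ZZ$, such that
$\nu^J_{\fa}(q)=\alpha q+\gamma_j$ for all large $q$ with $q\equiv j$
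{\rm (mod $N$)}.
\end{theorem}

\begin{remark}
In particular, $\nu^J_{\fa}(p^e)=\alpha p^e+\gamma_{i^e}$ for all $e\geq 1$
and all large primes $p\equiv i$ (mod $N$). This is the polynomial
dependence on $p$ asked for in \cite{MTW}.
\end{remark}

We first express $\nu^J_{\fa}$ in terms of $\tau$. By definition,
$\nu^J_{\fa}(q)$ is the largest value of $\tau(w)$ with
$X^w\notin J^{[q]}$. Moreover, $X^w\in J^{[q]}$ if and only if
$X^{\lfloor w/q\rfloor}\in J$, the integer part being taken in each
coordinate. The largest $w$ with $\lfloor w/q\rfloor=u-\one$ is $qu-\one$,
so
\begin{equation}\label{numax}
\nu^J_{\fa}(q)=\max_{u\in S}\tau(qu-\one),\quad\text{where }
S=\{u\in\ZZ_{>0}^n\mid X^{u-\one}\notin J\}.
\end{equation}

For $w\in\RR_{\geq 0}^n$, let $\tau_{\RR}(w)$ be the maximum of $|x|$ on the
nonempty polytope $\{x\in\RR_{\geq 0}^{r+n}\mid Bx=w\}$. The function
$\tau_{\RR}$ is homogeneous of degree one, nondecreasing in each coordinate,
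and positive on $\RR_{>0}^n$. By (\ref{member}), we have
$\tau\leq\tau_{\RR}$ on $\NN^n$.

\begin{lemma}\label{cramer}
For $u\in\ZZ_{>0}^n$, the number $N\tau_{\RR}(u)$ is an integer, and for all
$q\geq 1$
\begin{equation}\label{step}
\tau\big((q+N)u-\one\big)\geq\tau(qu-\one)+N\tau_{\RR}(u).
\end{equation}
\end{lemma}

\begin{proof}
The maximum defining $\tau_{\RR}(u)$ is attained at a vertex $x$. The
columns of $B$ indexed by the support of a vertex are linearly independent,
so they are part of a nonsingular $n\times n$ submatrix of $B$. Cramer's
rule gives $Nx\in\NN^{r+n}$. Hence $N\tau_{\RR}(u)=|Nx|$ is an integer, and
it is at most $\tau(Nu)$. Now use the superadditivity of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Write $\nu=\nu^J_{\fa}$. By (\ref{step}) with $q=1$, the integers
$N\tau_{\RR}(u)$ with $u\in S$ are bounded by $\nu(N+1)$. So
$\alpha:=\max_{u\in S}\tau_{\RR}(u)$ exists, and it is a positive element of
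$\frac{1}{N}\ZZ$. We have
$$\alpha(q-N)\leq\nu(q)\leq\alpha q.$$
The upper bound follows from $\tau(qu-\one)\leq q\tau_{\RR}(u)$. For the
lower bound, take $u\in S$ with $\tau_{\RR}(u)=\alpha$ and iterate
(\ref{step}), starting from the representative of $q$ mod $N$ in
$\{1,\ldots,N\}$.

Let $q>N^2\alpha$, and let $u$ attain the maximum in (\ref{numax}). Then
$$\tau_{\RR}(u)\geq\frac{\nu(q)}{q}\geq\alpha-\frac{N\alpha}{q}
>\alpha-\frac{1}{N},$$
so $\tau_{\RR}(u)=\alpha$, and (\ref{step}) gives
$\nu(q+N)\geq\nu(q)+N\alpha$. Thus on each congruence class mod $N$, the
numbers $\nu(q)-\alpha q$ are eventually nondecreasing. They are nonpositive
and lie in $\frac{1}{N}\ZZ$, so they are eventually constant.
\end{proof}

We turn to the roots. For $u\in\ZZ_{>0}^n$, put
$J_u=(X_1^{u_1},\ldots,X_n^{u_n})$. In this case (\ref{numax}) reads
$\nu^{J_u}_{\fa}(q)=\tau(qu-\one)$. We will only need those $u$ in the
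finite set
$$U:=\Big\{u\in\ZZ^n\ \Big|\ 1\leq u_i\leq 1+\sum_jA_{i,j}
\text{ for all }i\Big\}.$$

\begin{theorem}[{cf.\ \cite[Theorem~4.9]{BMS2}}]\label{roots}
The polynomial $b_{\fa}$ exists, and its roots are rational. For every root
$\lambda$ there are $u\in U$, $\alpha\in\QQ$ and an integer $N'\geq 1$ such
that
\begin{equation}\label{ray}
\nu^{J_u}_{\fa}(q)=\alpha q+\lambda\quad\text{for all large }
q\equiv 1\ ({\rm mod}\ N').
\end{equation}
\end{theorem}

\begin{proof}
Let $\Lambda$ be the set of those $\lambda\in\QQ$ that satisfy (\ref{ray})
for some $u\in U$, $\alpha$ and $N'$. Two arithmetic progressions starting
at $1$ have infinitely many common terms, so each $u$ contributes at most
one $\lambda$. Hence $\Lambda$ is finite. We claim that
\begin{equation}\label{claim}
|x|\in\Lambda\quad\text{for every optimal }x\in\CC^{r+n}
\text{ with }Bx=-\one.
\end{equation}
Granting this, Proposition~\ref{zeros} shows that
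$\prod_{\lambda\in\Lambda}(|s|-\lambda)$ vanishes at all zeros of $I_{\fa}$.
By the Nullstellensatz, a power of it lies in $I_{\fa}$. So $b_{\fa}$ exists
and its roots lie in $\Lambda$, as required.

To prove (\ref{claim}), suppose first that $x$ is rational. If $x_k\in\NN$,
put $y_k=0$. Otherwise, let $y_k$ be the number in $(0,1]$ such that
$x_k+y_k\in\ZZ$. The vector $u:=By=B(x+y)+\one$ is integral. Choose
$N'\geq 1$ such that $N'y$ is integral. For large $q\equiv 1$ (mod $N'$),
the vector
$$x+qy=(x+y)+(q-1)y$$
lies in $\NN^{r+n}$, and it is optimal by Lemma~\ref{optimal}(i). Its image
under $B$ is $qu-\one$, which therefore lies in $\NN^n$. Hence all $u_i$ are
positive, and since all $y_k\leq 1$ we get $u\in U$. Now
Lemma~\ref{optimal}(ii) gives
$$\nu^{J_u}_{\fa}(q)=\tau(qu-\one)=|y|\,q+|x|,$$
so $|x|\in\Lambda$.

Finally, suppose that some complex $x$ violates (\ref{claim}). There is a
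$\QQ$-linear map $\pi\colon\CC\to\QQ$ with $\pi(1)=1$ and
$\pi(|x|)\notin\Lambda$: the second condition is automatic if $|x|$ is
rational, and otherwise $\pi(|x|)$ can be prescribed freely. Apply $\pi$ to
each coordinate of $x$. By Lemma~\ref{optimal}(i), the result is a rational
vector violating (\ref{claim}), a contradiction.
\end{proof}

Let $\gamma(u)$ denote the constant $\gamma_1$ of Theorem~\ref{linear} for
$J=J_u$.

\begin{corollary}\label{all}
The set of roots of $b_{\fa}$ is $\{\gamma(u)\mid u\in U\}$. It is also the
set of all the constants $\gamma_j$ of Theorem~\ref{linear}, as $J$ and $j$
vary.
\end{corollary}

\begin{proof}
Every $\gamma_j$ is a root by Proposition~\ref{converse}. Conversely, a root
$\lambda$ satisfies (\ref{ray}) for some $u\in U$. Comparing with
Theorem~\ref{linear} for large $q\equiv 1$ (mod $NN'$), we get
$\lambda=\gamma(u)$.
\end{proof}

The Newton polyhedron enters only now.

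\begin{proof}[Proof of Corollary~\ref{modZ}]
For $J=J_u$, the slope found in the proof of Theorem~\ref{linear} is
$\tau_{\RR}(u)\in\frac{1}{N}\ZZ$. Taking a large $q\equiv 1$ (mod $N$), we
get
$$\gamma(u)=\tau(qu-\one)-q\tau_{\RR}(u)\equiv-\tau_{\RR}(u)\pmod{\ZZ}.$$
By Corollary~\ref{all}, the classes of the roots are therefore the classes
of $-\tau_{\RR}(u)$, for $u\in\ZZ_{>0}^n$.

We have $P_{\fa}={\rm conv}(a_1,\ldots,a_r)+\RR_{\geq 0}^n$. Inside
$\RR_{\geq 0}^n$, this set is defined by $\tau_{\RR}\geq 1$, and also by the
facet inequalities $L_Q\geq 1$, where the $L_Q$ have nonnegative
coefficients. By homogeneity, $\tau_{\RR}=\min_QL_Q$. Hence each
$\tau_{\RR}(u)$ lies in $\frac{1}{m_Q}\ZZ$ for some $Q$.

Conversely, $\tau_{\RR}=L_Q$ on the cone over $Q$. This cone has dimension
$n$, so its interior meets every coset of $m_Q\ZZ^n$ in $\ZZ^n$, necessarily
in points of $\ZZ_{>0}^n$. Thus the classes of the roots include the whole
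image of $-L_Q\colon\ZZ^n\to\QQ/\ZZ$, which is $\frac{1}{m_Q}\ZZ/\ZZ$.
\end{proof}

\section{Examples}

We illustrate the rounding and Corollary~\ref{all} on two ideals whose roots
are known.

\begin{example}
Let $\fa=(X^2YZ,XY^2Z,XYZ^2)$, as in \cite[Example~5.2]{BMS2}. The
coordinates of $Bx$ add up to $4|x|+x_4+x_5+x_6$. If $Bv=0$ and $|v|=1$,
then $v_4+v_5+v_6=-4$. Therefore $x$ is optimal whenever $x_4,x_5,x_6$ lie
in $\NN$ and have sum $k\leq 3$. Since $A$ is invertible, each such triple
extends to a solution of $Bx=-\one$, and $|x|=-(3+k)/4$. By (\ref{claim})
and Proposition~\ref{converse}, the numbers $-\frac34$, $-1$, $-\frac54$ and
$-\frac32$ are roots of $b_{\fa}$.

For instance, $x=(-\frac34,-\frac34,\frac14,1,1,0)$ gives
$y=(\frac34,\frac34,\frac34,0,0,0)$ and $u=(3,3,3)$. For $J=(X^3,Y^3,Z^3)$
and large $q\equiv 1$ (mod $4$) we get $\nu^J_{\fa}(q)=(9q-5)/4$, in
agreement with a direct computation in \cite[\S 3]{QG}.
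\end{example}

\begin{example}
Let $\fa=(X_1^{d_1},\ldots,X_n^{d_n})$, so that
$\tau(w)=\sum_i\lfloor w_i/d_i\rfloor$ and $N=\prod_id_i$. Given
$u\in\ZZ_{>0}^n$, let $k_i\in\{1,\ldots,d_i\}$ be congruent to $u_i$ mod
$d_i$. For $q\equiv 1$ (mod $N$) we have
$\tau(qu-\one)=\sum_i(qu_i-k_i)/d_i$. By Corollary~\ref{all}, the roots of
$b_{\fa}$ are exactly the numbers $-\sum_ik_i/d_i$ with
$1\leq k_i\leq d_i$, as noted in \cite{BMS3}.
\end{example}

\end{document}
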